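# Almost Sure Global Solutions for Supercritical Semilinear Wave Equations Below the Regularity $\frac{p-3}{p-1}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct global weak solutions of $\partial_t^2u-\Delta u+|u|^{p-1}u=0$, $p>5$, on $\mathbb R^3$ and $\mathbb T^3$, for almost all randomized data in $H^s\times H^{s-1}$ with $s>\sigma_p$. Here $\sigma_p<\frac{p-3}{p-1}$ and $\sigma_p\le\frac{259}{260}$. This lowers Latocca's threshold $\frac{p-3}{p-1}$ for every $p>5$, covers the endpoint he left open, and gives a range of regularities that does not shrink to nothing as $p\to\infty$. For the usual Gaussian series we obtain larger, explicit gains. The main ingredient is a non-concentration estimate for the potential energy, derived from Serre's compensated integrability.

## 1. Introduction

### 1.1. Supercritical semilinear wave equations

Let $U$ be $\mathbb R^3$ or $\mathbb T^3$ and let $p>5$. We study real solutions of
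$$\partial_t^2u-\Delta u+|u|^{p-1}u=0,\qquad (u,\partial_tu)(0)=(u_0,u_1)\in\mathcal H^s:=H^s(U)\times H^{s-1}(U).\tag{SLW}$$
For these powers the scaling regularity $\frac32-\frac2{p-1}$ exceeds $1$. Data of finite energy still generate global weak solutions, by a theorem of Strauss [St]. When $s<1$ the energy is infinite, and one subtracts the linear evolution.

**Definition 1.1.** Let $z$ be the free wave with data $(u_0,u_1)$. A *global weak solution* is a distributional solution $u=z+v$ of (SLW) such that $(v,\partial_tv)(0)=0$ and $v\in(H^1\cap L^{p+1})((-\tau,\tau)\times U)$ for all $\tau>0$.

This is the class used in [La].

### 1.2. Previous works on probabilistic well-posedness for wave equations

Write $s_p=\frac{p-3}{p-1}$. Burq and Tzvetkov introduced the randomization of Sobolev data in [BT1], and solved the cubic equation globally for $s\ge0$ in [BT2]. Weak solutions in higher dimension were built in [BTT]. For $3<p<5$, the results of Lührmann and Mendelson [LM] were followed by the range $s>s_p$ of Sun and Xia [SX]. For $p=5$, Oh and Pocovnicu [OP] reached $s>\frac12$.

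Latocca [La] extended the energy estimate of [OP] to $p>5$ and obtained almost sure global weak solutions for $s>s_p$. At the end of his Section 4 he explains why the method does not reach $s=s_p$. We know of no later improvement.

Two other lines of work are relevant. Bringmann [Br] used wave packets and induction on scales to bound the energy increment caused by a random wave. Serre [Se1] proved a gain of integrability for positive divergence-free tensors, and observed in [Se2] that it can fail for the energy-momentum tensor of the wave equation, which is not positive. A positive conserved tensor attached to *linear* waves also appears in OpenAI's recent work on local smoothing, see [Wa]. We do not use that work.

### 1.3. Main results and notations

#### 1.3.1. Statement of the main results

The randomization $(u_0^\omega,u_1^\omega)$ and the unit-scale frequency projections $\psi_k$ are those of [La]. They are recalled in Section 2.1.

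**Theorem 1.2.** *For every $p>5$ there is an exponent $\sigma_p$ with*
$$\sigma_p<\frac{p-3}{p-1}\qquad\text{and}\qquad\sigma_p\le\frac{259}{260}$$
*such that the following holds. If $s>\sigma_p$ and $(u_0,u_1)\in\mathcal H^s$, then (SLW) with data $(u_0^\omega,u_1^\omega)$ almost surely has a global weak solution.*

The gain is larger when the data are spread over all frequencies.

**Theorem 1.3.** *The same conclusion holds if*
$$\|\psi_ku_0\|_{L^2}+\langle k\rangle^{-1}\|\psi_ku_1\|_{L^2}\lesssim\langle k\rangle^{-s-3/2}\qquad(k\in\mathbb Z^3),\tag{1.1}$$
*where*
$$s>\tfrac12\ \ (5<p\le7),\qquad s>\tfrac{p-4}{p-1}\ \ (7\le p\le12),\qquad s>\tfrac{p-3}{p-1}-\tfrac1{11}\ \ (p\ge12).$$

Condition (1.1) covers the usual Gaussian measures on $\mathcal H^{s-}(\mathbb T^3)$. For them $s\ge\frac{10}{11}$ suffices for all $p$.

**Corollary 1.4.** *There is $\gamma=\gamma(p)>0$ such that the solutions constructed in both theorems lie in $L^{p+1+\gamma}((-\tau,\tau)\times U)$ for all $\tau$.*

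**Remark 1.5.** One would like to treat all $s>0$, and we do not achieve this. None of our thresholds is claimed to be optimal. For moderate $p$ the gap $s_p-\sigma_p$ given by the proof is small, and we have not computed it. Uniqueness is not addressed.

#### 1.3.2. General notation

We write $\partial=(\partial_t,\nabla)$, $L=\Delta-\partial_t^2$ and $\eta=\operatorname{diag}(-1,1,1,1)$. Indices are raised with $\eta$, and $\partial a\cdot\partial b=\partial^\mu a\,\partial_\mu b$, while $|\partial a|$ is the Euclidean norm. For dyadic $r\le\frac1{16}$, $\mathcal Q_r$ is the set of dyadic space-time cubes of side $r$, and $kQ$ is the concentric dilate of $Q$. The amplitude associated with the length $r$ is $A_r=r^{-2/(p-1)}$. It satisfies
$$r^4A_r^{p+1}=r^2A_r^2=A_r^{3-p}=r^{2s_p},\qquad 1<2s_p<2 .$$
Implicit constants may depend on the fixed exponents, on $\tau$ and on the sample $\omega$. They never depend on the regularization, the frequency or the scale.

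### 1.4. Outline of the paper, heuristic arguments

The energy of $v$ varies at the rate $\int|u|^{p-1}u\,\partial_tz$. Consider frequency $N$ in $z$ and the region $|u|\sim A$. Their contribution is at most $\min(N^{1-s}A^{-1},N^{-s}A^{(p-3)/2})$ times the energy. The worst case $A=A_{1/N}$ gives $N^{s_p-s}$, which explains the threshold of [La]. To attain this bound, a fixed share of the energy must remain potential energy at height $A$ during a fixed share of the time. We show that this cannot happen.

After averaging, the virial identity makes the energy-momentum tensor positive up to an error. This is the Lagrangian correction of Morawetz [Mo], used here to make Serre's inequality applicable. The error is harmless where the energy density is large. Elsewhere it is small at most scales, and this forces concentrated energy to travel at nearly the speed of light. Such energy is small in its own rest frame. Iterating over scales and frames gives a power gain, as in Gehring's lemma [Ge]. This yields $\sigma_p<s_p$ in Section 3.

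The explicit thresholds of Section 4 use randomness once more. By adding to $z$ a free wave of small energy, we make it negligible on the few cubes where $v$ is energetic. This correction is built in Section 2. Appendix A contains Serre's inequality and two elementary lemmas.

## 2. Probabilistic estimates

### 2.1. The probabilistic setting

On $\mathbb T^3$, let $\psi_k$ be the projection on $e^{2\pi ik\cdot x}$. On $\mathbb R^3$, let $\psi_k=\psi(D-k)$, where $\psi\in C_c^\infty((-1,1)^3)$, $\psi(-\xi)=\overline{\psi(\xi)}$ and $\sum_k\psi(\cdot-k)=1$. Set
$$u_i^\omega=\sum_kX_k^{(i)}\psi_ku_i,\qquad X_{-k}^{(i)}=\overline{X_k^{(i)}}.$$
Apart from this symmetry, the real and imaginary parts $g_j$ of the $X_k^{(i)}$ are independent. They satisfy $\mathbb Ee^{\lambda g_j}\le e^{c\lambda^2}$ for $\lambda\in\mathbb R$.

From now on $s'$ denotes the regularity assumed in the theorems, and $s\in(\frac12,1)$ is a smaller number that is still above the threshold. Let $z=\sum_Nz_N$ be the Littlewood–Paley decomposition of the random free wave. For large dyadic $N$,
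$$z_N=\operatorname{Re}e^{it|D|}\sum_jg_j\varphi_j,\qquad c_j:=\|\varphi_j\|_{L^2},\qquad\sum_jc_j^2\lesssim N^{-2s'} .$$
There are $O(N^3)$ indices $j$. The spectrum of $\varphi_j$ lies in $\{|\xi|\sim N\}$ and in two cubes of bounded size, and these spectra have bounded overlap. Under (1.1) we also have $c_j^2\lesssim N^{-2s'-3}$.

**Lemma 2.1.** *Almost surely, for every $\tau$ and uniformly in $|t|\le\tau$,*
$$\|z_N(t)\|_{L^2\cap L^\infty}+N^{-1}\|\partial z_N(t)\|_{L^2\cap L^\infty}\lesssim N^{-s}.$$

*Proof.* Let $2\le q<\infty$. The inequalities of Khinchin, Minkowski and Bernstein bound the norm of $\partial^kz_N$ in $L^q(\Omega\times[-\tau,\tau]\times U)$ by $CN^{k-s'}$. Passing to $L^\infty_{t,x}$ by Sobolev's inequality costs $N^{4/q}$. Take $q$ large and apply the Borel–Cantelli lemma. The $L^2$ bound follows in the same way from $\mathbb E\|\sum g_j\varphi_j\|_{L^2}^2\lesssim N^{-2s'}$. ∎

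### 2.2. Removing the free wave from a family of cubes

**Definition 2.2.** Let $y_N$ be free waves with spectrum in $\{|\xi|\sim N\}$, and let $r_0$ be the largest dyadic number at most $N^{-\alpha}$. We call $(y_N)$ *$(\alpha,\ell)$-removable* if the following holds for every $\tau$ and all large $N$. For every finite family $\mathcal B\subset\mathcal Q_{r_0}$ of cubes in $[-\tau,\tau]\times U$, we can write $y_N=h+\zeta$, where $h,\zeta$ are free waves with spectrum in $\{|\xi|\sim N\}$ and
$$\|\partial h\|_{L^2_x}^2\lesssim\#\mathcal B\,N^{2-2s-3\alpha},\qquad|\partial\zeta|\lesssim N^{1-s+\ell}\ \text{ for }|t|\le\tau,\qquad|\partial\zeta|\lesssim1\ \text{ on }\textstyle\bigcup\mathcal B .$$

The constants must be uniform in $\mathcal B$, because $\mathcal B$ will depend on the solution.

**Proposition 2.3.** *The following hold almost surely.*

*(i) For fixed $0<\nu\le\frac32$, $(z_N)$ is the sum of a $(\frac12,\frac\nu2)$-removable sequence and a $(\frac\nu3,0)$-removable sequence.*

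*(ii) Under (1.1), $(z_N)$ is $(\alpha,0)$-removable for fixed $1<\alpha<1+\frac23(s'-s)$.*

*Proof.* Let $\varepsilon>0$ be small. In (i), call $j$ *large* if $c_j^2>N^{-2s'-\nu}$ and *small* otherwise. There are $O(N^\nu)$ large indices. We treat three cases: the large indices with $\alpha=\frac12$, the small indices with $\alpha=\frac\nu3$, and all indices in (ii).

In each case put $\varphi[G]=\sum G_j\varphi_j$, summed over the relevant indices, and $y_N=\operatorname{Re}e^{it|D|}\varphi[g]$. Almost surely $|g|\le N^2$ for large $N$.

**Step 1. Wave packets in (i).** Let $P_\vartheta$ be a smooth partition of $\{|\xi|\sim N\}$ into cubes $\vartheta$ of side $N^{1/2}$. Let $\tilde P_\vartheta$ be fattened projections, and let $\omega_\vartheta$ be the direction of the centre of $\vartheta$. After rescaling $\vartheta$ to unit size, $|\xi|-\omega_\vartheta\cdot\xi$ has bounded derivatives. Hence, for $|t|\le\tau$ and any $k$, the kernel of $e^{it|D|}\tilde P_\vartheta$ is
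$$O\big(N^{3/2}(1+N^{1/2}|x+t\omega_\vartheta|)^{-k}\big),\tag{2.1}$$
periodized if $U=\mathbb T^3$. Each derivative costs a factor $N$.

Let $Y_\vartheta$ be the $N^{\varepsilon-\alpha}$-neighbourhood of $\{x+t\omega_\vartheta:(t,x)\in\bigcup\mathcal B\}$, so that $|Y_\vartheta|\lesssim\#\mathcal B\,N^{3\varepsilon-3\alpha}$. Define
$$\zeta_{\mathcal B}[G]=\operatorname{Re}\sum_\vartheta e^{it|D|}\tilde P_\vartheta\big(1_{Y_\vartheta^c}P_\vartheta\varphi[G]\big).$$
By (2.1), $|\partial\zeta_{\mathcal B}[G]|\lesssim N^{-2}|G|$ on $\bigcup\mathcal B$.

The proof of Lemma 2.1 gives $\sum_\vartheta\|P_\vartheta\varphi[g]\|_{L^\infty}^2\lesssim N^{\varepsilon-2s'}$ almost surely. By orthogonality,
$$\|\partial(y_N-\zeta_{\mathcal B}[g])\|_{L^2_x}^2\lesssim N^2\sum_\vartheta|Y_\vartheta|\,\|P_\vartheta\varphi[g]\|_{L^\infty}^2\lesssim\#\mathcal B\,N^{2-2s-3\alpha}.\tag{2.2}$$
For the large indices only $O(N^\nu)$ cubes $\vartheta$ occur. Then (2.1) and Cauchy–Schwarz give $|\partial\zeta_{\mathcal B}[g]|\lesssim N^{1-s+\nu/2}$, which settles the first case.

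**Step 2. Reduction to finitely many conditions.** In case (ii) set $\zeta_{\mathcal B}[G]=\operatorname{Re}e^{it|D|}\varphi[G]$, so that (2.2) is trivial. In both remaining cases $c_j^2\lesssim N^{-2s-3\alpha-\varepsilon}$, and therefore
$$\|\partial\zeta_{\mathcal B}[G]\|_{L^2_x}^2\lesssim N^{2-2s-3\alpha-\varepsilon}|G|^2.\tag{2.3}$$
Moreover, each linear form $G\mapsto\partial^k\zeta_{\mathcal B}[G](t,x)$ has norm $O(N^{k-s'})$.

On $\mathbb R^3$, (2.1) bounds $|\partial\zeta_{\mathcal B}[G]|$ by $N^C|G|\,(\langle\cdot\rangle^{-4}*\sum_j|\varphi_j|)$. This convolution has $L^2$ norm $O(N^3)$ and varies by a bounded factor on unit cubes. So there is a deterministic union $U_N$ of at most $N^C$ unit cubes outside which $|\partial\zeta_{\mathcal B}[G]|\le N^{-2}|G|$ for every $\mathcal B$. On $\mathbb T^3$ let $U_N=\mathbb T^3$. We may discard the cubes of $\mathcal B$ that miss $\mathbb R\times U_N$.

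Let $\mathcal L_{\mathcal B}$ consist of the forms $G\mapsto\partial_\mu\zeta_{\mathcal B}[G](t,x)$, with $(t,x)$ in a fixed $N^{-4}$-net of $[-\tau,\tau]\times U_N$. We identify forms with vectors. In case (i) let $H_{\mathcal B}=\{0\}$. In case (ii) fix an integer $k_0\ge3/(\alpha-1)$, and let $H_{\mathcal B}$ be spanned by the forms giving the derivatives of order at most $k_0$ at the centres of the cubes of $\mathcal B$.

**Step 3. A greedy projection.** The orthogonal projection $\Pi_H$ on a fixed subspace $H$ satisfies $\mathbb E\exp(c'|\Pi_Hg|^2)\le2^{\dim H}$. To see this, write $e^{c'|x|^2}$ as a Gaussian average of exponentials of linear forms.

Consider the spaces $H$ spanned by $H_{\mathcal B}$ and $k$ elements of $\mathcal L_{\mathcal B}$. For a given value $l$ of $\#\mathcal B+k$, there are at most $N^{Cl}$ of them, each of dimension $O(l)$. By a union bound and Borel–Cantelli, almost surely for large $N$ they all satisfy
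$$|\Pi_Hg|^2\le C_0(\#\mathcal B+k)\log N.\tag{2.4}$$

We now freeze violated constraints one at a time, a device familiar from discrepancy theory [LoM]. Start from $H=H_{\mathcal B}$. As long as some form in $\mathcal L_{\mathcal B}$ exceeds $N^{1-s}$ in modulus at $g-\Pi_Hg$, add it to $H$. Each addition increases $|\Pi_Hg|^2$ by at least $cN^{2(s'-s)}\ge2C_0\log N$. By (2.4), the process stops after at most $\#\mathcal B$ steps.

Put $\zeta=\zeta_{\mathcal B}[g-\Pi_Hg]$ and $h=y_N-\zeta$. The bound on $h$ follows from (2.2)–(2.4). We have $|\partial\zeta|\lesssim N^{1-s}$ on the net and outside $U_N$. Since $|\partial^2\zeta|\lesssim N^4$, this holds everywhere.

On $\bigcup\mathcal B$, Step 1 gives $|\partial\zeta|\lesssim1$ in case (i). In case (ii), Taylor's formula gives $|\partial\zeta|\lesssim N^{-\alpha k_0}N^{k_0+3}\le1$ there. ∎

## 3. Proof of Theorem 1.2: going below $s_p$

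Fix $\tau$ and a sample for which Lemma 2.1 holds. The rest of this section is deterministic.

### 3.1. Global strong solutions for the regularized system

We truncate the nonlinearity, in the manner of [St], so that the local conservation laws are preserved. For large $n$ let
$$f(y)=y^3\min(|y|,n)^{p-3},\qquad F(y)=\int_0^yf .$$
Until Section 3.4, $z$ stands for $\sum_{N\le n}z_N$, which is bounded uniformly in $n$. We solve
$$Lv=f(u),\qquad u=z+v,\qquad(v,\partial_tv)(0)=0.\tag{3.1}$$
Since $|f'(y)|\le C_ny^2$, the map $f:H^1\to L^2$ is Lipschitz on bounded sets, and $\|\nabla f(u)\|_{L^2}\le C_n\|u\|_{H^1}^2\|u\|_{H^2}$. Picard iteration and conservation of the energy of $u$ therefore give a global solution in $C_tH^2\cap C_t^1H^1$. This regularity justifies the identities below.

For $y>0$, the function $f(y)/y^3$ is nondecreasing and $f(y)/y^p$ is nonincreasing. Hence
$$4F(y)\le yf(y)\le(p+1)F(y).\tag{3.2}$$
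Also $F$ is convex and $F(y+y')\lesssim F(y)+F(y')$. Distinguishing whether or not $|y|\ge2(p+1)|a|$, we get
$$(y-a)f(y)\ge\tfrac72F(y)-CF(a).\tag{3.3}$$

For a function $w$ define
$$T[w]^{\mu\nu}=\partial^\mu w\,\partial^\nu w-\eta^{\mu\nu}\big(\tfrac12\partial w\cdot\partial w+F(u)\big),\qquad\partial_\mu T[w]^{\mu\nu}=Lw\,\partial^\nu w-f(u)\partial^\nu u.\tag{3.4}$$
The tensor $T=T[v]$ has divergence $-f(u)\partial^\nu z$ and energy density $e=T^{00}=\frac12|\partial v|^2+F(u)$.

### 3.2. A priori estimates for the regularized system

Let $I\subset[-\tau,\tau]$ be an interval with $|I|\le1$. Space-time integrals are taken inside $I\times U$. Put
$$\mathcal E=1+\sup_{t\in I}\int_U(e+v^2)\,dx .$$
Since $|f(y)|\lesssim F(y)+y^2$, we have $\|f(u(t))\|_{L^1}\lesssim\mathcal E$.

We need to control the source $f(u)\partial z$ at all scales simultaneously. For $Q\in\mathcal Q_r$, let $[\Phi]_Q$ be the supremum of $|\int\chi\Phi|$ over Lipschitz functions $\chi$ supported in $3Q$ with $|\partial\chi|\le1/r$. Set
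$$D_r(\Phi)=\sum_{Q\in\mathcal Q_r}[\Phi]_Q\lesssim\|\Phi\|_{L^1},\qquad\mathcal M=\mathcal E+\sup_rr^{1/2}D_r(f(u)\partial z).$$
For each $n$, $\mathcal M$ is finite. Our goal is to find $c>0$ such that, for all large $N\le n$ and all $r$ and $I$,
$$D_r(f(u)\partial z_N)\lesssim N^{-c}r^{-1/2}\mathcal M.\tag{3.5}$$

**Proposition 3.1.** *If (3.5) holds, then $\mathcal M$ is bounded uniformly in $n$ on all sufficiently short intervals $I\subset[-\tau,\tau]$.*

*Proof.* The frequencies below $N_1$ contribute at most $C(N_1)|I|\mathcal E$ to $D_r(f(u)\partial z)$. Thus
$$\mathcal M-\mathcal E\le\big(C(N_1)|I|+CN_1^{-c}\big)\mathcal M .$$
Given $\varepsilon>0$, take $N_1$ large and then $|I|$ small to get $\mathcal M-\mathcal E\le\varepsilon\mathcal E$.

By (3.4) and a partition of unity, the increment of $\int_Ue$ over $I$ is at most $CD_{1/16}(f(u)\partial z)\lesssim\varepsilon\mathcal E$. The same applies to every subinterval. The norm $\|v\|_{L^2}$ varies by $O(|I|\mathcal E^{1/2})$. For small $\varepsilon$ and $|I|$ it follows that $\mathcal E\lesssim1+\int_U(e+v^2)(t_0)$ for any $t_0\in I$. Now iterate from $t=0$, where $\int_UF(z)\lesssim1$. ∎

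**Lemma 3.2.** *(i) Let $N\le n$ be large and let $1\le A\le n$. For $Q\in\mathcal Q_r$, let $\zeta_Q$ be a free wave with spectrum in $\{|\xi|\sim N\}$ and $|\partial\zeta_Q|\lesssim N^{1-s}$. Then*
$$\sum_Q[f(u)\partial\zeta_Q]_Q\lesssim\big(N^{-s}A^{\frac{p-3}2}+N^{\frac12-s}r^{-\frac12}\big)\mathcal E+\sum_Q\int_{3Q\cap\{|u|>A\}}\frac{F(u)}{|u|}|\partial\zeta_Q|.\tag{3.6}$$
*In particular, the choice $A=A_{1/N}$ gives*
$$\sum_Q[f(u)\partial\zeta_Q]_Q\lesssim\big(N^{s_p-s}+N^{\frac12-s}r^{-\frac12}\big)\mathcal E.\tag{3.7}$$

*(ii) For free waves $h$ and $h_Q$,*
$$D_r(f(u)\partial h)\lesssim r^{-1}\mathcal E^{\frac12}\|\partial h\|_{L^2_x},\qquad\sum_Q[f(u)\partial h_Q]_Q\lesssim r^{-\frac12}\mathcal E^{\frac12}\Big(\sum_Q\|\partial h_Q\|_{L^2_x}^2\Big)^{\frac12}.$$

*Proof.* (i) Let $f^A(y)=f(\max(-A,\min(y,A)))$. The difference $f-f^A$ produces the last term of (3.6). If $r\le1/N$, the contribution of $f^A$ is at most $CN^{1-s}\mathcal E$, which is acceptable.

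Let $r\ge1/N$. Put $u'=v+\sum_{N'<N}z_{N'}$ and $\beta=\min(|u|,A)^{p-1}+|u-u'|^{p-1}$. By Lemma 2.1,
$$|f^A(u)-f^A(u')|\lesssim N^{-s}\beta,\qquad|\nabla f^A(u')|\lesssim\beta\,(|\nabla v|+N^{1-s}),$$
$$\|\beta\|_{L^1_x}\lesssim\mathcal E,\qquad\|\beta\|_{L^2_x}^2\lesssim A^{p-3}\mathcal E.$$
Each component of $\partial\zeta_Q$ is the spatial divergence of a field of size $O(N^{-s})$. Replace $u$ by $u'$ and integrate by parts in $x$. The contribution of $f^A$ is then at most
$$C\big(N^{1-2s}+N^{-s}A^{\frac{p-3}2}+N^{-s}r^{-1}\big)\mathcal E .$$
This suffices because $s>\frac12$ and $r\ge1/N$.

(ii) We have
$$f(u)\partial_\nu h=\partial^\mu\big(\partial_\mu v\,\partial_\nu h+\partial_\nu v\,\partial_\mu h-\eta_{\mu\nu}\,\partial v\cdot\partial h\big).$$
Hence
$$[f(u)\partial h]_Q\lesssim r^{-1}\int_{3Q}|\partial v||\partial h|+\sum_{t\in\partial I}\int_U1_{3Q}|\partial v||\partial h|\,dx .$$
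Sum over $Q$ and apply Cauchy–Schwarz. For the second bound, use also $\int_{3Q}|\partial h_Q|^2\le3r\|\partial h_Q\|^2_{L^2_x}$. ∎

For a space-time set $S$, the potential energy at height $A$ is
$$\mathcal V_A(S)=\int_{S\cap\{A\le|u|\le2A\}}F(u).$$
The central estimate of this section is the following. It is proved in Section 3.3.

**Proposition 3.3 (Non-concentration).** *There is $\gamma=\gamma(p)>0$ such that, if $\varrho$ is small, $A=A_\varrho\le n$ and $\mathcal E\le\varrho^{-3/2}$, then*
$$\mathcal V_A(I\times U)\lesssim\varrho^\gamma\mathcal M .$$

*Proof of (3.5) for $s<s_p$ close to $s_p$.* Assume $s_p-s<\frac1{16}$. If $r\le N^{-1/8}$, then (3.7) suffices. If $r\ge N^{-1/8}$ and $\mathcal E\ge N^{5/4}$, Lemma 3.2(ii) gives the bound $r^{-1}N^{-1/8}\mathcal E\le N^{-1/16}r^{-1/2}\mathcal E$.

It remains to treat $\mathcal E\le N^{5/4}$. When $s$ is close enough to $s_p$, there is $b$ slightly below $\frac2{p-1}$ such that
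$$b\,\tfrac{p-3}2<s,\qquad b\,\tfrac{p-1}2\ge\tfrac56,\qquad1-s<b\big(1+\gamma\tfrac{p-1}2\big).$$
Apply (3.6) with $A=N^b$. By the second condition, Proposition 3.3 applies at all heights between $A$ and $N$. The region $|u|\ge N$ contributes $O(N^{-s}\mathcal E)$. So the last term of (3.6) is at most
$$C\big(N^{1-s}A^{-1-\gamma(p-1)/2}+N^{-s}\big)\mathcal M .$$
The first and third conditions now give (3.5). ∎

### 3.3. Non-concentration of the potential energy

A cube $Q$ of side $r$ is *interior* if $9Q\subset I\times U$. For such a cube put $m(Q)=\int_{9Q}e$. The integral of $e$ over the non-interior cubes is $O(r\mathcal E)$.

Given a small dyadic number $\delta$, the *children* of $Q$ are its dyadic subcubes $q$ of side $\delta r$. Fix $\phi=\phi_0^4$ of integral $1$, where $\phi_0$ is smooth, supported in $[-6,6]^4$ and positive on $[-5,5]^4$. Let $\langle\cdot\rangle$ denote space-time mollification by $\phi$ at scale $\delta r$. Then
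$$\int_{9q}\Phi\lesssim|q|\inf_q\langle\Phi\rangle\qquad\text{for }\Phi\ge0.\tag{3.8}$$
Put $\operatorname{err}(Q)=r\|\langle f(u)\partial z\rangle\|_{L^1(2Q)}$. A partition of unity gives, for the sum over interior cubes of side $r$,
$$\sum_Q\operatorname{err}(Q)\lesssim rD_{\delta r}(f(u)\partial z)\le(r/\delta)^{1/2}\mathcal M.\tag{3.9}$$
We also write $w_\rho$ for the space-time mollification of $w$ by a smooth, even, nonnegative kernel supported in the ball of radius $\rho$.

The following principle will be used three times. Suppose that $\theta\ge0$ is Lipschitz and that
$$\theta-\langle\partial w\cdot\partial w\rangle\ge3\langle F(u)\rangle\quad\text{on }2Q.\tag{3.10}$$
By Lemma A.2, the tensor $W=\langle T[w]\rangle+\frac\theta2\operatorname{Id}$ is then positive semidefinite, with $\det W\gtrsim\langle F(u)\rangle^4$. Let $\chi$ be a standard cutoff equal to $1$ on $Q$ and supported in $2Q$. Theorem A.1 applied to $\chi W$ gives
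$$\|\chi\langle F(u)\rangle\|_{L^{4/3}}\lesssim r^{-1}\|W\|_{L^1(2Q)}+\|\chi\operatorname{Div}W\|_{L^1}.\tag{3.11}$$
If $S$ is a union of children, (3.8) and Hölder's inequality bound $\int_SF(u)$ by $C|S|^{1/4}$ times this quantity.

**Lemma 3.4 (Large density).** *Let $Q$ be interior, let $S$ be a union of its children, and let $A_{\delta r}\le n$. Then*
$$\int_SF(u)\lesssim(|S|/|Q|)^{1/4}\big(m(Q)+\operatorname{err}(Q)+r^4A_{\delta r}^{p+1}\big).$$

*Proof.* The virial identity reads $-\langle\partial v\cdot\partial v\rangle=\langle vf(u)\rangle-\frac12L\langle v^2\rangle$. By (3.3), $vf(u)\ge\frac72F(u)-C$.

Let $B=A_{\delta r}$. Since $|L\phi|\lesssim\phi^{1/2}$, for every $\varepsilon>0$ we have
$$|L\langle v^2\rangle|\le\varepsilon B^{p-3}\langle v^4\rangle+C_\varepsilon(\delta r)^{-4}B^{3-p}=\varepsilon B^{p-3}\langle v^4\rangle+C_\varepsilon B^{p+1}.$$
Since $1\le B\le n$, we also have $B^{p-3}v^4\lesssim F(u)+B^{p+1}$. Thus (3.10) holds with $w=v$ and the constant $\theta=CB^{p+1}$. Apply (3.11). ∎

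The next lemma uses Lorentz invariance. A *ball* is a set $B\subset I\times U$ that is a round ball of some radius $r$ in a given Lorentz frame. On the torus we work in the periodic lift. Computing in that frame, we set
$$m(B)=\int_Be,\qquad\operatorname{Err}(B)=r^4\sup F(z)+\sup\Big\{\Big|\int\chi f(u)\partial z\Big|:\operatorname{supp}\chi\subset B,\ |\partial\chi|\le1\Big\}.$$
The energy density in a frame with time covector $Z$ is $T(Z,Z)\ge F(u)$. Fix $d=1+s_p$, so that $2s_p<d<2$.

**Lemma 3.5 (One step of the iteration).** *There are $\kappa\in(0,1]$, $\varepsilon_*>0$ and $C_*$, depending only on $p$, with the following property. Let $B$ have radius $r$ and satisfy $\operatorname{Err}(B)\le\varepsilon_*m(B)$. Then there are at most $C_*$ balls $B_i\subset B$, of radii $r_i\in[r/C_*,r/2]$, such that $\frac12B\subset\bigcup\frac12B_i$ and*
$$\sum_im(B_i)^{1+\kappa}r_i^{-d\kappa}\le m(B)^{1+\kappa}r^{-d\kappa}.\tag{3.12}$$
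*Their frames differ from that of $B$ by boosts of norm at most $C_*$.*

*Proof.* We may assume that $B$ is the unit ball and $m(B)=1$. This normalization multiplies $f$ by a constant and changes $n$, which does not affect (3.2) or (3.3). Fix $d<d_1<d_2<2$. Parameters $\Gamma,\delta,J$ will be chosen at the end, and implicit constants in this proof depend only on $p$.

**Step 1. Good scales.** For $0\le j\le J$, generation $j$ consists of the dyadic cubes of side $l_j=2^{-6}\delta^j$ that meet $\frac12B$. They satisfy $9Q\subset B$. Call a cube $q$ of generation $J$ *heavy* if $m(q)\ge\delta^{d_1J}$. Call a child $q$ of $Q$ *good* if $m(q)\ge\delta^{d_2}m(Q)$.

Along the chain of ancestors of a heavy cube, $m$ is nonincreasing. Hence at most $d_1J/d_2$ of the $J$ steps fail to be good.

Let $\Psi(q)$ be the minimum of $\int_{3q}T(Z,Z)$ over boosts of norm at most $\Gamma$. Using the minimizing frame of $q$, we see that $\sum\Psi(q')\lesssim\Psi(q)$, where $q'$ runs over the descendants of $q$ in generation $J$. Therefore
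$$\Sigma:=\sum_{q\text{ heavy}}\Psi(q)\lesssim\frac1J\sum_{q\text{ good}}\Psi(q).\tag{3.13}$$

**Step 2. Frequency gaps.** Put $y_j=v_{\delta^2l_j}-v_{l_j}$. The map $\Phi\mapsto(\Phi_{\delta^2l_j}-\Phi_{l_j})_j$ is bounded from $L^k$ to $\ell^kL^k$ for $2\le k\le\infty$. This follows from Plancherel's theorem for $k=2$, is trivial for $k=\infty$, and follows in general by interpolation.

Apply this to $1_B\partial v$ with $k=2$, to $1_B1_{|v|\le n}v$ with $k=p+1$, and to $1_B1_{|v|>n}v$ with $k=4$. Since $\int_BF(v)\lesssim1$, we obtain
$$\sum_j\ \sum_{Q\text{ of generation }j}\ \int_{3Q}\big(|\partial y_j|^2+F(y_j)\big)\lesssim1 .$$
Call a cube $Q$ of generation $j$ *regular* if
$$\int_{3Q}\big(|\partial y_j|^2+F(y_j)\big)\le\delta^2m(Q)\qquad\text{and}\qquad\operatorname{err}(Q)+l_j^4\sup F(z)\le m(Q).$$
We have $\operatorname{err}(Q)\le C(\delta,J)\varepsilon_*$. So if $\varepsilon_*$ is small in terms of $\delta$ and $J$, the sum of $m(Q)$ over the irregular cubes of all generations is $O(\delta^{-2})$. Their children contribute $O(\delta^{-2}/J)$ to (3.13).

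**Step 3. Regular cubes.** Rescale a regular cube $Q$ to unit size. Write $m=m(Q)$, $y=v_{\delta^2}-v_1$ and $w=v-v_{\delta^2}$. On $3Q$ we have
$$|\partial v_1|^2+|\partial^2v_1|^2+F(v_1)+F(z)\lesssim m,\qquad\|w\|_{L^2}\lesssim\delta^2m^{1/2},\qquad\|\partial y\|_{L^2}\le\delta m^{1/2}.$$
Since $v-v_1=w+y$, equation (3.1) gives
$$-\langle\partial v\cdot\partial v\rangle=\langle wf(u)\rangle-\langle\partial v_1\cdot\partial v_1\rangle-\mathcal R,$$
where
$$\mathcal R=\partial_\mu\langle w\,\partial^\mu(v+v_1)\rangle-\langle wLv_1\rangle+\langle\partial y\cdot\partial(v+v_1)\rangle .$$
Each derivative falling on the mollifier costs $\delta^{-1}$, so $\|\mathcal R\|_{W^{1,1}(2Q)}\lesssim m$.

We have $w=u-(z+v_1+y)$. By (3.3), condition (3.10) holds for the function $v$ with
$$\theta=Cm+C\langle F(y)\rangle+|\mathcal R|,\qquad\|\theta\|_{W^{1,1}(2Q)}\lesssim m .$$
Let $a_1\ge a_2$ be the two largest eigenvalues of $W=\langle T\rangle+\frac\theta2\operatorname{Id}$, so that $a_1\ge\langle e\rangle$.

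Now put $W'=W+\delta\langle e\rangle\operatorname{Id}$. Both $W'$ and its divergence are $O(m)$ in $L^1(2Q)$, and $\det W'\ge\delta^2\langle e\rangle^3a_2$. Let $\bar a=\min(a_2,\langle e\rangle)$. Theorem A.1 gives
$$\delta^{2/3}\int_Q\bar a\,\langle e\rangle^{1/3}\le\int_Q(\det W')^{1/3}\lesssim m^{4/3}.$$
On a good child, $\langle e\rangle\gtrsim\delta^{d_2-4}m$ by (3.8). Hence the integral of $\bar a$ over the good children is $O(\delta^{(2-d_2)/3}m)$.

At each point of a child $q$, (3.8) and Lemma A.2(ii) give $\Psi(q)\lesssim|q|(\Gamma^{-2}a_1+\Gamma^2a_2)$. The unboosted frame gives $\Psi(q)\lesssim|q|\langle e\rangle$. Thus $\Psi(q)\lesssim\int_q(\Gamma^{-2}a_1+\Gamma^2\bar a)$. Summing over the good children of all regular cubes, and using Step 2, we find
$$\Sigma\lesssim\Gamma^{-2}+\Gamma^2\delta^{(2-d_2)/3}+\delta^{-2}J^{-1}.\tag{3.14}$$

**Step 4. The covering.** Cover each cube $q$ of generation $J$ by half-balls $\frac12B_i$, where the $B_i\subset3q$ have bounded overlap. If $q$ is heavy, use the frame realizing $\Psi(q)$ and the radius $l_J/\Gamma$. Otherwise use the unboosted frame and the radius $l_J$.

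Let $\Lambda=\delta^{-J\kappa}$. If $\kappa\le1$ and $\delta^{-J}\ge2^6\Gamma$, the left side of (3.12) is at most
$$C\Lambda^{-(d_1-d)}+C\Lambda^4\Sigma .$$
Choose $\Lambda$ so that the first term is at most $\frac12$. By (3.14), we can then choose $\Gamma$ large, $\delta$ small and $J$ large, in this order, so that the second term is at most $\frac12$ and $\delta^{-J}\ge\max(\Lambda,2^6\Gamma)$. This determines $\kappa\in(0,1]$. Finally choose $\varepsilon_*$ as in Step 2. ∎

*Proof of Proposition 3.3.*

**Step 1. Iteration.** Let $B$ be a ball of radius $r\ge2\varrho$, and put $\lambda=\varrho/r$. We claim that, for some $C_1=C_1(p)$,
$$\mathcal V_A(\tfrac12B)\lesssim m(B)\big(m(B)r^{-2s_p}\lambda^{1-s_p}\big)^\kappa+\lambda^{-C_1}\operatorname{Err}(B).\tag{3.15}$$
Apply Lemma 3.5 repeatedly. Stop at a ball $B'$ when $\operatorname{Err}(B')>\varepsilon_*m(B')$, or when its radius is at most $\varrho$. The depth is $O(\log\frac1\lambda)$, so the number of balls and the norms of the boosts are at most $\lambda^{-C}$. In particular $\operatorname{Err}(B')\le\lambda^{-C}\operatorname{Err}(B)$. The balls stopped for the first reason therefore give the last term of (3.15).

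The other final balls have radii comparable to $\varrho$. For them, Lemma A.3 and the trivial bound give
$$\mathcal V_A(B')\lesssim m(B')\min\big(1,m(B')\varrho^{-2s_p}\big)\le m(B')^{1+\kappa}\varrho^{-2s_p\kappa}.$$
Summing with (3.12), and using $d-2s_p=1-s_p$, proves (3.15).

**Step 2. Removing the dense cubes.** Let $\varepsilon=\varepsilon(p)>0$ be small. Choose dyadic numbers $\delta\sim\varrho^\varepsilon$ and $r_0$ with $(\varrho/r_0)^{1-s_p}\sim\delta^8$. We can arrange that $r_0\le\varrho^{19/20}$ and $(r_0/\varrho)^{C_1}\le r_0^{-1/4}$. We can also find $J=O(1)$ such that $R=\delta^{-J}r_0$ satisfies $\varrho^{1/30}\le R\le\varrho^{1/40}\le\delta$.

Consider the interior cubes of side $R$ and their descendants down to side $r_0$. Call such a cube, of side $r$, *dense* if
$$m(Q)>\mu_rr^4,\qquad\mu_r=\delta^{-4}A_{r_0}^{p+1}(r_0/r)^{1/4}\ge\delta^{-4}A_r^{p+1}.$$
No cube of side $R$ is dense, because $\mu_RR^4\ge r_0^{-7/4}R^4\ge\varrho^{-3/2}\ge\mathcal E$.

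Suppose that $Q$ is not dense and that the union $S$ of its dense children is not empty. Then $|S|\lesssim m(Q)/\mu_{\delta r}\le\delta^{1/4}|Q|$, and $m(Q)\ge\mu_{\delta r}(\delta r)^4\ge r^4A_{\delta r}^{p+1}$. Lemma 3.4 gives
$$\int_SF(u)\lesssim\delta^{1/16}\big(m(Q)+\operatorname{err}(Q)\big).$$
By (3.9), the union of all dense cubes carries potential energy $O(\delta^{1/16}\mathcal M)$. The non-interior cubes of side $R$ carry $O(R\mathcal E)$.

**Step 3. The remaining cubes.** What is left is covered by interior cubes $Q$ of side $r_0$ with $m(Q)\le\delta^{-4}r_0^{2s_p}$. If $m(Q)\le r_0^3$, Lemma A.3 gives $\mathcal V_A(Q)\lesssim\varrho^{-2}r_0^3m(Q)\le\varrho^{1/2}m(Q)$.

For each of the other cubes, let $B$ be the concentric round ball of radius $3r_0$, so that $Q\subset\frac12B$ and $B\subset9Q$. Since $r_0^4\le r_0m(Q)$,
$$\sum\operatorname{Err}(B)\lesssim r_0\mathcal E+r_0D_{r_0}(f(u)\partial z)\lesssim r_0^{1/2}\mathcal M .$$
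By (3.15), these cubes contribute $O((\delta^{4\kappa}+r_0^{1/4})\mathcal M)$. Every factor obtained is bounded by a positive power of $\varrho$ depending only on $p$. ∎

### 3.4. Passing to the limit and end of the proof

Assume (3.5), restore the index $n$, and let $z$ denote the full free wave again. By Proposition 3.1, the quantities $\|v_n\|_{H^1}$, $\|\partial_tv_n\|_{L^2}$ and $\int F_n(u_n)\,dx$ are bounded on bounded time intervals.

By the theorems of Rellich and Ascoli and a diagonal argument, a subsequence of $v_n$ converges to some $v$. The convergence is weak in $H^1((-\tau,\tau)\times U)$ for all $\tau$, strong in $C_tL^2_{\rm loc}$, and almost everywhere. Then $u_n\to u=z+v$ and $f_n(u_n)\to|u|^{p-1}u$ almost everywhere. Fatou's lemma and Lemma 2.1 give $u,v\in L^\infty_{\rm loc}L^{p+1}$.

For every $A>0$ we have $|f_n(y)|\le A^p+(p+1)F_n(y)/A$. So $f_n(u_n)$ is locally uniformly integrable, and it converges in $L^1_{\rm loc}$. Thus $u$ solves the equation. Finally $\partial_t^2v_n$ is bounded in $L^\infty_{\rm loc}(H^{-1}+L^1)$, so both initial conditions pass to the limit.

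Hence (3.5) implies the existence of a global weak solution. Together with Section 3.2, this proves Theorem 1.2 with some $\sigma_p<s_p$.

*Proof of Corollary 1.4.* Whenever (3.5) holds, Propositions 3.1 and 3.3 give $\mathcal V_A([-\tau,\tau]\times U)\lesssim A^{-\gamma(p-1)/2}\le A^{-2\gamma}$ for $C\le A\le n$. Multiply by $A^\gamma$, sum over dyadic $A$ and use Fatou's lemma. ∎

## 4. Proof of the uniform bound and of Theorem 1.3

By Section 3.4, it suffices to prove (3.5) in the stated ranges. We first obtain an explicit gain on cubes of small energy, by applying (3.11) to the high frequencies of $v$ alone.

**Lemma 4.1 (Small energy).** *There is $c_0=c_0(p)\in(0,1)$ with the following property. Let $Q$ be interior of side $r$, with $A_r\le n$ and*
$$\operatorname{err}(Q)+r^4\sup F(z)\le m(Q)\le c_0\delta^4r^{2s_p}.$$
*Then $\int_SF(u)\lesssim(|S|/|Q|)^{1/4}m(Q)$ for every union $S$ of children of $Q$.*

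*Proof.* Divide lengths by $r$ and amplitudes by $A_r$. Then $Q$ is a unit cube and $m=m(Q)\le c_0\delta^4$. The truncation level becomes $n/A_r\ge1$, so $|f|\lesssim F^{1/2}+F$.

Let $\rho=\delta^{3/2}$ and $w=v-v_\rho$, and write $f$ for $f(u)$. Then $Lw=f-f_\rho$. By (3.4) and the virial identity,
$$\partial_\mu T[w]^{\mu\nu}=-f\partial^\nu z-f\partial^\nu v_\rho-f_\rho\partial^\nu w,$$
$$-\langle\partial w\cdot\partial w\rangle=\langle wf\rangle-\langle wf_\rho\rangle-\tfrac12L\langle w^2\rangle .$$
By (3.3), condition (3.10) holds with
$$\theta=Cm+C\langle F(v_\rho)\rangle+|L\langle w^2\rangle|+|\langle wf_\rho\rangle| .$$

The first three terms of $\theta$ are $O(m)$ in $W^{1,1}(2Q)$. For the third, this follows from $\delta^{-3}\|w\|^2_{L^2(3Q)}\lesssim\delta^{-3}\rho^2m=m$. For the second, Jensen's inequality gives $\int_{3Q}F(v_\rho)\lesssim m$, and shows that the mean $\bar v$ of $v$ on $9Q$ is $O(1)$. The embedding $H^1\subset L^4$ gives $|v_\rho-\bar v|\lesssim\rho^{-1}m^{1/2}\le1$. So $v_\rho$ is bounded, and $|\partial F(v_\rho)|\lesssim F(v_\rho)+|\partial v_\rho|^2$.

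Set $\beta=|\partial v_\rho|+|\partial w|_\rho+\delta^{-1}|w|_\rho$. In the terms containing $f_\rho$, move the mollifier onto the other factor. Since $\chi$ varies by $O(\delta)$ at the scale of the mollifiers, (3.11) becomes
$$\|\chi\langle F(u)\rangle\|_{L^{4/3}}\lesssim m+\int_{3Q}(\chi+\delta)|f|\beta.\tag{4.1}$$

We have $\|\beta\|_{L^2(3Q)}^2\lesssim m$. On each dyadic cube $q\subset3Q$ of side $\delta$, Cauchy–Schwarz gives $\beta\lesssim\beta^*:=\rho^{-2}m(q)^{1/2}$. Moreover
$$\|\beta^*\|_{L^\infty}\le\delta^{-1},\qquad\|\beta^*\|_{L^4}^4=\delta^{-8}\sum_qm(q)^2\lesssim c_0^2 .$$
Now use $|f|\lesssim F^{1/2}+F$ and (3.8). The right side of (4.1) is at most
$$Cm+C\int\chi\langle F(u)\rangle\beta^*\le Cm+Cc_0^{1/2}\|\chi\langle F(u)\rangle\|_{L^{4/3}} .$$
For small $c_0$ the last term is absorbed. ∎

**Lemma 4.2.** *Let $\delta$ be small and let $r_0\le\varepsilon:=c_0\delta^4$. Let $\mathcal G$ be the union of the interior cubes of side $r_0$ with $m(Q)\le\varepsilon r_0^{2s_p}$. If $C(1+\varepsilon^{1/(p+1)}A_{r_0})\le A\le n$ with $C$ large, then*
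$$\mathcal V_A(\mathcal G)\lesssim\min\big(\delta^{1-s_p/2}\log A,\ A^{p-3}\varepsilon r_0^{2s_p}\big)\mathcal M .$$

*Proof.* The second bound is Lemma A.3, summed over the cubes of $\mathcal G$.

For the first, let $r_j=\delta^jr_0$, and let $J\ge0$ be minimal with $A<A_{r_{J+1}}$. Then $J\lesssim\log A$. Call a cube of side $r_j$ in $\mathcal G$ *cold* if it and all its ancestors in $\mathcal G$ satisfy $m\le\varepsilon(\text{side})^{2s_p}$. On a cold cube $Q$ of side $r_J$, Lemma A.3 gives
$$\mathcal V_A(Q)\lesssim\varepsilon\delta^{-2s_p}m(Q)\le\delta^2m(Q).$$

Every other point of $\mathcal G$ lies in the union $S$ of the non-cold children of some cold cube $Q$ of side $r=r_j$ with $j<J$. For such a cube $A_r\le A\le n$ and $|S|\lesssim\delta^{4-2s_p}|Q|$. If $S$ is not empty, then $m(Q)\ge\varepsilon(\delta r)^2\ge r^4\sup F(z)$, since $r\le\delta^4$.

If $\operatorname{err}(Q)\le m(Q)$, Lemma 4.1 gives $\int_SF(u)\lesssim\delta^{1-s_p/2}m(Q)$. By (3.9), the cubes of side $r$ with $\operatorname{err}(Q)>m(Q)$ carry potential energy $O(\delta^{3/2}\mathcal M)$. Sum over $Q$ and $j$. ∎

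**Proposition 4.3.** *Let $(y_N)$ be $(\alpha,\ell)$-removable, with $\ell<s-\frac12$ and $\ell+s_p-s<\frac\alpha2$. Suppose that $a,b>0$ satisfy*
$$a<\min\big(\alpha,\ \alpha(3-2s_p)-2(1-s)\big),\qquad\ell+b\,\tfrac{p-3}2<s,\tag{4.2}$$
$$b(p+1)>\alpha(4-2s_p)-a,\tag{4.3}$$
*and at least one of*
$$\ell+1-s<b+\frac{a(2-s_p)}8,\qquad\ell+1-s<\min\Big(\alpha,\frac{a+2\alpha s_p}{p-3}\Big).\tag{4.4}$$
*Then (3.5) holds with $y_N$ in place of $z_N$.*

*Proof.* Let $r_0\sim N^{-\alpha}$ be as in Definition 2.2. Taking $\mathcal B=\emptyset$ shows that $|\partial y_N|\lesssim N^{1-s+\ell}$. Hence (3.7), applied to $N^{-\ell}y_N$, settles the case $r\le r_0$.

Let $r>r_0$, and choose $\delta$ with $\varepsilon=c_0\delta^4\sim N^{-a}$. Then $r_0\le\varepsilon$ for large $N$. Call an interior cube of side $r_0$ *hot* if $m>\varepsilon r_0^{2s_p}$. There are $O(\mathcal E\varepsilon^{-1}r_0^{-2s_p})$ hot cubes.

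For $Q\in\mathcal Q_r$, decompose $y_N=h_Q+\zeta_Q$ using the family of hot cubes in $3Q$. By (4.2),
$$\sum_Q\|\partial h_Q\|_{L^2_x}^2\lesssim N^{a-\alpha(3-2s_p)+2-2s}\mathcal E\le N^{-2c}\mathcal E .$$
So Lemma 3.2(ii) handles the waves $h_Q$.

Apply (3.6) to $N^{-\ell}\zeta_Q$ with $A=N^b$. Its first term, multiplied by $N^\ell$, is acceptable by (4.2). It remains to bound $\sum_Q\int_{3Q\cap\{|u|>A\}}|u|^{-1}F(u)|\partial\zeta_Q|$. We split the domain into four parts.

- The hot cubes contribute $O(N^{-b}\mathcal E)$, since $|\partial\zeta_Q|\lesssim1$ there.
- The non-interior cubes of side $r_0$ contribute $O(N^{\ell+1-s-b-\alpha}\mathcal E)$. The exponent is negative under either condition in (4.4).
- The region $|u|\ge N$ contributes $O(N^{\ell-s}\mathcal E)$.
- The rest lies in $\mathcal G$ and contributes at most $CN^{\ell+1-s}\sum_{A'}\mathcal V_{A'}(\mathcal G)/A'$, summed over $A'=2^kA\le N$.

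By (4.3), Lemma 4.2 applies to each $A'$. Its first bound shows that the last sum is $O(N^{-b-a(2-s_p)/8}\log N\,\mathcal M)$. Its second bound, combined with $\mathcal V_{A'}\le\mathcal M$, shows that the sum is $O((\varepsilon r_0^{2s_p})^{1/(p-3)}\mathcal M)$. Condition (4.4) concludes the proof. ∎

*End of the proof of Theorem 1.2.* Let $\frac{259}{260}<s<1$, and apply Proposition 2.3(i) with $\nu=\frac3{26}$. The two pieces have $(\alpha,\ell)=(\frac12,\frac3{52})$ and $(\frac1{26},0)$. In both cases $\alpha-8\ell=\frac1{26}>10(1-s)$. So we can choose
$$8(\ell+1-s)<a<\alpha-2(1-s),\qquad b=\frac3{2(p+1)} .$$
Then $\ell+s_p-s<\alpha/8$, and $\ell+b\frac{p-3}2<\ell+\frac34<s$, and $\alpha(4-2s_p)\le\frac32$. All hypotheses of Proposition 4.3 follow, with the first alternative in (4.4). Thus (3.5) holds.

We take for $\sigma_p$ the minimum of $\frac{259}{260}$ and the exponent from Section 3. ∎

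*Proof of Theorem 1.3.* We may assume that $x=s_p-s$ lies in $(0,\frac12)$. By Proposition 2.3(ii), we may take $\ell=0$ and $\alpha>1$ arbitrarily close to $1$. Then (4.2) allows $a$ just below $1-2x$ and $b$ just below $\frac{2s}{p-3}$. It is enough to check (4.3) and (4.4) at these limiting values.

Condition (4.3) becomes $s>\frac34s_p$. For $p\le7$ this follows from $s>\frac12$. For $p\ge7$ it follows from $x<\frac16\le\frac{s_p}4$.

The second condition in (4.4) becomes $(1-s)(p-3)<1+2s$, that is, $s>\frac{p-4}{p-1}$. This covers $p\le12$.

The first condition in (4.4) becomes $8x<s_p(2-s_p)(1-2x)$. For $p\ge12$ it holds because $x<\frac1{11}$ and $s_p(2-s_p)\ge\frac89$. ∎

## Appendix A. Compensated integrability and a Sobolev estimate

The following is the compactly supported, four-dimensional case of [Se1, Theorem 2.3].

**Theorem A.1 (Serre).** *Let $W$ be a compactly supported Lipschitz field of positive semidefinite symmetric $4\times4$ matrices on $\mathbb R^4$. Then*
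$$\int(\det W)^{1/3}\lesssim\|\operatorname{Div}W\|_{L^1}^{4/3}.$$

We use the next lemma with $M^{\mu\nu}=\langle\partial^\mu w\,\partial^\nu w\rangle$ and $P=\langle F(u)\rangle$.

**Lemma A.2.** *Let $M\ge0$ be a symmetric $4\times4$ matrix, and put $\sigma=M^{00}-\sum_{j=1}^3M^{jj}$. Let $P,\theta\ge0$ satisfy $\sigma+\theta\ge3P$, and set*
$$W=M+\big(\tfrac\sigma2-P\big)\eta+\tfrac\theta2\operatorname{Id}.$$

*(i) $W\ge0$ and $\det W\ge(P/2)^4$.*

*(ii) Let $a_1\ge a_2$ be the two largest eigenvalues of $W$. For every $\Gamma\ge1$ there is a boost of norm $\Gamma$ whose time covector $Z$ satisfies $W(Z,Z)\lesssim\Gamma^{-2}a_1+\Gamma^2a_2$.*

*Proof.* Adding $\theta$ to $M^{00}$ reduces matters to $\theta=0$. Put $G=\frac\sigma2-P$, so that $G\ge\frac\sigma6\ge\frac P2$.

(i) By continuity we may add a small multiple of $\operatorname{diag}(3,1,1,1)$ to $M$ and assume $M>0$. Simultaneous reduction of $M$ and $\eta$ gives a Lorentz transformation after which $M=\operatorname{diag}(m_0,\dots,m_3)$. This transformation preserves $\sigma$ and $\det W$. Since $m_0\ge\sigma$, the diagonal entries $m_0-G$ and $m_j+G$ of $W$ are all at least $P/2$.

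(ii) On spatial covectors $W\ge G\operatorname{Id}$, so $G\le a_2$. Hence $\eta_{\mu\nu}W^{\mu\nu}=4G-\sigma=O(a_2)$.

Write $W=\xi\otimes\xi+O(a_2)$, where $\xi=(\xi^0,\xi')$, $\xi^0\ge0$ and $|\xi|^2=a_1$. Then $(\xi^0-|\xi'|)^2\le|\eta(\xi,\xi)|\lesssim a_2$. Take
$$Z=\big(\cosh\log\Gamma,\ -\sinh\log\Gamma\;\xi'/|\xi'|\big),$$
with an arbitrary direction if $\xi'=0$. Then
$$\xi^\mu Z_\mu=\tfrac\Gamma2(\xi^0-|\xi'|)+\tfrac1{2\Gamma}(\xi^0+|\xi'|).$$
Since $|Z|\le\Gamma$, the claim follows. ∎

**Lemma A.3.** *Let $S$ be a cube or a ball of size $r$, and let $m=\int_Se$, computed in the frame of $S$. There is $c>0$ such that, if $8\sup|z|\le A\le n$ and $m\le c\min(r^2A^2,r^4A^{p+1})$, then*
$$\mathcal V_A(S)\lesssim A^{p-3}m^2 .$$

*Proof.* Let $\bar v$ be the mean of $v$ on $S$. The Sobolev–Poincaré inequality in dimension four gives $\int_S|v-\bar v|^4\lesssim m^2$. So the set where $|v-\bar v|\ge A/8$ has measure $O(m^2A^{-4})$. The set where $|u|\ge A/8$ has measure $O(mA^{-p-1})$.

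For small $c$ these two sets do not cover $S$, and therefore $|\bar v|\le3A/8$. It follows that $\{|u|\ge A\}$ is contained in the first set. Finally $F(u)\lesssim A^{p+1}$ where $|u|\le2A$. ∎
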